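# Mixing on Ramanujan complexes to within a bounded number of steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapman and Parzanchevski located the mixing time of simple random walk on an $n$-vertex Ramanujan complex of type $\widetilde A$ up to an error $O(\sqrt{\log n})$. We reduce the error to $O(1)$. For Ramanujan complexes of any type and rank $r$, and for every irreducible aperiodic invariant walk of finite range on their cells, we prove
$$t_{\rm mix}(\varepsilon)=\frac{\log n}{h}+\frac{\sigma\,\Phi^{-1}(1-\varepsilon)}{h^{3/2}}\sqrt{\log n}-\frac{r}{2h}\log\log n+O(1).$$
This holds from a typical starting point. It holds from every starting point if the chain is transitive or if $r=1$. In general the coefficient of $\log\log n$ lies between $-r/2h$ and $-1/2h$, and it can depend on the starting point. No girth assumption is made.

## 1. Introduction

### Previous results

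Chapman and Parzanchevski [CP] proved that simple random walk (SRW) on an $n$-vertex Ramanujan quotient of the building of $\mathrm{PGL}_d(F)$ satisfies
$$t_{\rm mix}(\varepsilon)=C_{d,q}\log_q n+O(\sqrt{\log n}).$$
The strongest related results that I know are the following.

* For Ramanujan graphs, Lubetzky and Peres [LP] found the term of order $\sqrt{\log n}$, with error $o(\sqrt{\log n})$. Other proofs of cutoff and weaker hypotheses appear in [BL, GK, O]. Altschuler [A] recently extended the two-term formula to long-range expanders.
* The non-backtracking walk on Ramanujan graphs [LP] and collision-free walks on Ramanujan complexes [LLP] have cutoff window $O(\log\log n)$. For graphs, Nestoridi and Sarnak [NS] obtained a bounded window assuming logarithmic girth.
* Dalal, Evra and Parzanchevski [DEP] proved cutoff on Ramanujan quotients of general Bruhat–Tits buildings, for operators satisfying growth and transience conditions. They also treat almost transitive quotients under a density hypothesis. Their Hecke operator bounds carry polylogarithmic factors.

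Nelken [N] asked for the cutoff time of SRW in general type.

### Setting

Let $\mathcal B$ be a locally finite thick affine building of dimension $r\ge1$ whose group $G$ of type-preserving automorphisms is strongly transitive. This covers the Bruhat–Tits buildings of semisimple groups over non-archimedean local fields, regular trees, and their products.

Let $V$ be a union of $G$-orbits of cells. Let $P$ be a $G$-invariant Markov kernel on $V$ that is irreducible, aperiodic and of finite range. It need not be reversible. One example is SRW on the 1-skeleton of an irreducible building with $r\ge2$. Another is lazy SRW on chambers.

Let $\Gamma\le\mathrm{Aut}(\mathcal B)$ be a torsion-free cocompact lattice preserving $V$ and $P$. Put $X=\Gamma\backslash V$ and $n=|X|$, and let $\pi$ be the stationary law of the induced chain. Define
$$d_x(t)=\|P^t(x,\cdot)-\pi\|_{TV},\qquad t_{\rm mix}(x,\varepsilon)=\min\{t:d_x(t)\le\varepsilon\}.$$

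Let $V_0$ be the set of special vertices of one type, chosen as in §2. Let $A_\lambda$ be the operator on $V_0$ that averages over the sphere of vector radius $\lambda$, and let $N_\lambda$ be the size of that sphere. Put $\Gamma^+=\Gamma\cap G$, $X_0=\Gamma^+\backslash V_0$ and $n_0=|X_0|\asymp n$. Write $\ell^p_0$ for the functions of sum zero. Our only spectral hypothesis is
$$\|A_\lambda\|_{\ell^2_0(X_0)}\le\|A_\lambda\|_{\ell^2(V_0)}\quad\text{for all }\lambda.\tag{R}$$

This is the part of the usual Ramanujan property that concerns one type of special vertex. In particular, the complexes of [CP] satisfy it. There $X_0$ is one colour class of vertices, zero-sum functions on it are orthogonal to the trivial functions, and $N_\lambda A_\lambda$ is a normal geometric operator.

Let $\lambda_t$ be the vector distance travelled by the walk on $\mathcal B$ in $t$ steps. Proposition 6 gives constants $h,\sigma>0$ such that $(\log N_{\lambda_t}-ht)/(\sigma\sqrt t)$ is asymptotically standard normal. They are computed from an explicit finite Markov chain. Let $\Phi$ be the standard normal distribution function, let $z_\varepsilon=\Phi^{-1}(1-\varepsilon)$, and set
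$$T_k=\frac{\log n}{h}+\frac{\sigma z_\varepsilon}{h^{3/2}}\sqrt{\log n}-\frac{k}{2h}\log\log n .$$

### New results

**Theorem 1.** Fix $\mathcal B$, $P$ and $\varepsilon\in(0,1)$. There is a constant $C$ such that every quotient satisfying (R) with $n\ge C$ has the following properties.

**(a)** For every $x\in X$, we have $T_r-C\le t_{\rm mix}(x,\varepsilon)\le T_1+C$.

**(b)** We have $\frac1n\sum_{x\in X}|t_{\rm mix}(x,\varepsilon)-T_r|\le C$. In particular, if the chain is transitive, then $|t_{\rm mix}(x,\varepsilon)-T_r|\le C$ for every $x$.

**(c)** If the covering map is injective on the ball of radius $\sqrt{\log n}$ about a lift of $x$, then $|t_{\rm mix}(x,\varepsilon)-T_r|\le C$.

Part (a) alone gives cutoff with a Gaussian profile, in every type and from every starting point. In §7 we give an example with $r=2$ in which both bounds of (a) are attained in the same complex.

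The main analytic input is a norm bound with no polynomial loss.

**Theorem 2.** Assume (R). Let $1<p<2$ and $\theta=1-1/p$. There is $C_p$, depending only on $\mathcal B$ and $p$, such that
$$\|A_\lambda\|_{\ell^p_0(X_0)}\le C_pN_\lambda^{-\theta}\quad\text{for all }\lambda.$$
Consequently, for every $x\in X_0$, the law $A_\lambda(x,\cdot)$ is within $C_p(n_0/N_\lambda)^\theta$ of uniform in total variation.

**Corollary 3.**

**(i)** For $d\ge3$, Theorem 1 applies to SRW on all the complexes of [CP], with $r=d-1$. The constants $h$ and $\sigma$ are the mean and standard deviation of
$$\log q\cdot\sum_{i=1}^d(d+1-2i)g_i,$$
where $q$ is the size of the residue field and the nonconstant vector $g\in\{0,1\}^d$ has probability proportional to $q^{\#\{i<j\,:\,g_i>g_j\}}$. In particular, the Cayley graphs of $\mathrm{PSL}_d$ in [CP, Corollary 1.2] have mixing time $T_{d-1}+O(1)$.

**(ii)** Fix $q\ge2$. On every non-bipartite $(q+1)$-regular Ramanujan graph, SRW from any vertex has mixing time
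$$\frac{q+1}{q-1}\Big(\log_qn-\frac12\log_q\log n\Big)+z_\varepsilon\frac{2\sqrt{q(q+1)}}{(q-1)^{3/2}}\sqrt{\log_qn}+O(1).$$

**(iii)** On the same graphs, the non-backtracking walk has mixing time $\log_qn+O(1)$, with no girth assumption.

### Method

Decomposing the lifted walk into spheres is the strategy of [LP, CP]. We prove Theorem 2 by expanding $A_\lambda$ in Weyl orbit sums and interpolating each term separately. In rank one these sums are Chebyshev polynomials of the first kind, which Altschuler [A] used to prove sharp volume growth.

For $r\ge2$, the walk is spread over about $(\log n)^{(r-1)/2}$ spheres of each size. We must show that their images in $X_0$ do not overlap much, and we do so by an entropy argument. Entropy was used for cutoff in [BL, O]. The idea of amplifying a local defect along a long stationary walk is in the spirit of [AGV].

## 2. Spherical harmonic analysis

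Measures are row vectors, and $\|\cdot\|_p$ refers to counting measure. Unless indicated otherwise, the positive constants $c,C$ depend only on $\mathcal B,P,\varepsilon$. We put $R=\log n$ and assume that it is large.

Fix an apartment $\mathcal A$ with origin $o\in V_0$, and identify $\mathcal A\cap V_0$ with the coroot lattice $\Lambda\cong\mathbb Z^r$. Let $W$ be the finite Weyl group and $\Lambda^+$ the set of dominant elements. Write $\mu\preceq\lambda$ if $\lambda-\mu$ is a sum of positive coroots.

Let $\kappa(y,z)\in\Lambda^+$ be the vector distance on $V_0$, so that $A_\lambda(y,z)=N_\lambda^{-1}\mathbf 1\{\kappa(y,z)=\lambda\}$. Let $\beta:\mathcal B\to\mathcal A$ be the retraction from the antidominant chamber at infinity. Let $\omega_\lambda$ be the law of $\beta(z)$ for $z\sim A_\lambda(o,\cdot)$.

We use the following standard facts. See [AB] for the geometry and [M, P1] for the analysis. For reducible buildings they follow by taking products.

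**(B1)** The $G$-orbits on $V_0\times V_0$ are the level sets of $\kappa$, and $|\kappa(x,y)-\kappa(x,z)|\le|\kappa(y,z)|$. The $A_\lambda$ are doubly stochastic and span a commutative $*$-algebra $\mathcal H$.

**(B2)** There is a linear form $\psi$, positive on all positive coroots, with $N_\lambda\asymp e^{\psi(\lambda)}$. For split groups, $\psi=\langle2\rho,\cdot\rangle\log q$. The law $\omega_\lambda$ is supported on $\{\mu\preceq\lambda\}$, and $\omega_\lambda(\lambda)=e^{\psi(\lambda)}/N_\lambda\ge c$.

**(B3)** (Satake, Macdonald.) For $u\in\mathrm{Hom}(\Lambda,\mathbb C^\times)$ put
$$\widehat A_\lambda(u)=\sum_\mu\omega_\lambda(\mu)e^{-\psi(\mu)/2}u(\mu).$$
This defines an algebra isomorphism $\mathcal H\to\mathbb C[\Lambda]^W$. Moreover,
$$\widehat A_\lambda(u)=e^{-\psi(\lambda)/2}\sum_{w\in W}\mathbf c(u\circ w)\,u(w\lambda).$$
The rational function $\mathbf c$ is independent of $\lambda$, and is regular wherever $u(\alpha^\vee)\ne1$ for all coroots $\alpha^\vee$.

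**(B4)** (Plancherel.) For $A\in\mathcal H$, we have $\|A\|_{\ell^2(V_0)}\le\max_{|u|=1}|\widehat A(u)|$.

Fact (B4) requires the "standard case" of [M, P1]. This only constrains factors of type $\widetilde A_1$ or $\widetilde C_k$ with unequal end parameters. For these we label the diagram so that $q_0\le q_k$, with $k=1$ for $\widetilde A_1$. We always take $V_0$ to be the vertices of type $0$.

We record some consequences. First, $\psi(\nu)\asymp|\nu|$ for $\nu\succeq0$, and in particular for dominant $\nu$. Evaluate (B3) at $u=e^{(1/2-\theta)\psi}$ and use $w\lambda\preceq\lambda$. This gives
$$\sum_\mu\omega_\lambda(\mu)e^{\theta\psi(\lambda-\mu)}\le C_\theta\qquad(0<\theta<1/2).\tag{1}$$

Write $A_\lambda A_{\lambda'}=\sum_\mu\gamma_{\lambda\lambda'}^\mu A_\mu$. The coefficients are nonnegative. By (B3), $\omega_\lambda*\omega_{\lambda'}=\sum_\mu\gamma^\mu_{\lambda\lambda'}\omega_\mu$. So $\gamma^\mu_{\lambda\lambda'}$ vanishes unless $\mu\preceq\lambda+\lambda'$, and (B2) and (1) give
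$$\gamma_{\lambda\lambda'}^\mu\le C(\omega_\lambda*\omega_{\lambda'})(\mu)\le Ce^{-c|\lambda+\lambda'-\mu|}.\tag{2}$$

If $\kappa(x,z)=\lambda+\lambda'$, an apartment through $x,z$ contains a vertex $y$ with $\kappa(x,y)=\lambda$ and $\kappa(y,z)=\lambda'$. Hence, entrywise,
$$A_{\lambda+\lambda'}\le CA_\lambda A_{\lambda'}.\tag{3}$$

Finally, fix a nonzero linear form $\phi$ and $c>0$. Comparison with a Gaussian integral gives
$$\sum_{\lambda\in\Lambda:\ a\le\phi(\lambda)\le a+1}t^{-r/2}e^{-c|\lambda-y|^2/t}\le Ct^{-1/2},\tag{4}$$
uniformly in $a\in\mathbb R$, $y\in\mathbb R^r$ and $t\ge1$.

## 3. Proof of Theorem 2

For $\mu\in\Lambda^+$ define $M_\mu\in\mathcal H$ by
$$\widehat M_\mu(u)=e^{-\psi(\mu)/2}\sum_{\nu\in W\mu}u(\nu).$$
The $W$-invariance in (B3), together with (B4), gives
$$A_\lambda=\sum_{\mu\in\Lambda^+,\ \mu\preceq\lambda}\omega_\lambda(\mu)M_\mu,\qquad\|M_\mu\|_{\ell^2(V_0)}\le|W|e^{-\psi(\mu)/2}.\tag{5}$$
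Since $\psi\ge0$ on $\Lambda^+$, it follows from (R), (5) and (1) that
$$\|A_\lambda\|_{\ell^2_0(X_0)}\le C_\theta e^{-\theta\psi(\lambda)}\qquad(0<\theta<1/2).\tag{6}$$

**Lemma 4.** Under (R), $\|A\|_{\ell_0^2(X_0)}\le\|A\|_{\ell^2(V_0)}$ for every $A\in\mathcal H$.

*Proof.* Normalize so that $\|A\|_{\ell^2(V_0)}=1$. Write $A^k=\sum b_\lambda A_\lambda$. Only those $\lambda$ with $\psi(\lambda)\le C_Ak$ occur. A row of $A^k$ has $\ell^2$ norm at most $1$, so $|b_\lambda|\le N_\lambda^{1/2}$. As $A$ is normal on $\ell^2_0(X_0)$, (6) gives
$$\|A\|_{\ell^2_0(X_0)}^k\le C_{A,\theta}\,k^re^{(1/2-\theta)C_Ak}.$$
Take $k$th roots, let $k\to\infty$, and then let $\theta\to1/2$. ∎

*Proof of Theorem 2.* The expansion (5) is triangular with nonzero diagonal. So $M_\mu$ is a combination of the $A_\nu$ with $\nu\preceq\mu$. Its rows on $V_0$ therefore have support of size at most
$$\sum_{\nu\in\Lambda^+,\ \nu\preceq\mu}N_\nu\le Ce^{\psi(\mu)}\sum_{\nu\succeq0}e^{-\psi(\nu)}\le Ce^{\psi(\mu)}.$$
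By (5) and Cauchy–Schwarz, these rows have $\ell^1$ norm at most $C$. The same holds after projection to $X_0$.

Let $\Pi$ be the orthogonal projection onto the constants on $X_0$. The operator $(I-\Pi)M_\mu$ has norm at most $C$ on $\ell^1$. By Lemma 4, it has norm at most $Ce^{-\psi(\mu)/2}$ on $\ell^2$. By Riesz–Thorin, its norm on $\ell^p$ is at most $Ce^{-\theta\psi(\mu)}$. Now (5) and (1) give
$$\|A_\lambda\|_{\ell^p_0(X_0)}\le C\sum_\mu\omega_\lambda(\mu)e^{-\theta\psi(\mu)}\le C_pe^{-\theta\psi(\lambda)}.$$
The total variation bound follows from $\|f\|_1\le n_0^\theta\|f\|_p$. ∎

From now on **$p=3/2$**. Separating off the mean of $f$, we get, whenever $\|f\|_1\le1$,
$$\|fA_\lambda\|_p\le Ce^{-\psi(\lambda)/3}\|f\|_p+Cn^{-1/3}.\tag{7}$$

We also need a uniform spectral gap for $P$.

**Lemma 5.** We have $\pi(y)\asymp1/n$ for all $y\in X$. Moreover, there is $\eta=\eta(\mathcal B,P)>0$ such that, if $\Gamma\le G$ and (R) holds, then
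$$\|fP^k\|_p\le Ce^{-\eta k}\|f\|_p\qquad(f\in\ell^p_0(X),\ k\ge0).$$

*Proof.* The index $[\Gamma:\Gamma^+]$ is bounded, so we may assume $\Gamma\le G$ for both claims.

The types of the successive cells form a finite irreducible Markov chain. By invariance, $\pi$ spreads the stationary mass of each type uniformly over the cells of that type. Since $\Gamma$ acts freely, the numbers of cells of the various types are in fixed proportions. So $\pi$ is proportional to a positive $G$-invariant weight $w$ on $V$ that does not depend on $\Gamma$. This proves the first claim.

For $y\in V$, let $J(y,\cdot)$ be the law of the type-$0$ vertex of a uniform chamber containing $y$. Let $J^*$ be the Markov kernel with $J^*(z,y)$ proportional to $w(y)J(y,z)$. On the quotient, $J$ carries $\pi$ to the uniform law on $X_0$, and $J^*$ carries it back. By (6), for a fixed large $\lambda$, the $\pi$-preserving kernel $Q=JA_\lambda J^*$ has norm at most $1/2$ on the mean-zero functions in $L^2(\pi)$.

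On $V\times V$, the support of $Q$ is a finite union of $G$-orbits. Irreducibility and aperiodicity therefore give $m$ and $c\in(0,1)$, independent of $\Gamma$, with $P^m\ge cQ$. Thus $P^m=cQ+(1-c)Q'$, where $Q'$ is Markov and preserves $\pi$. So $P^m$ has norm at most $1-c/2$ on the mean-zero functions.

Let $\Pi$ now be the matrix with all rows equal to $\pi$. Since $\pi\asymp1/n$, the matrix $P^k-\Pi$ has norm at most $Ce^{-ck}$ on $\ell^2$. It has norm at most $2$ on $\ell^1$. Interpolation finishes the proof. ∎

## 4. The walk on the building

Start the walk $(Y_t)$ at $\tilde x\in V$. Fix a chamber containing $\tilde x$, and take $o$ to be its type-$0$ vertex. Given the trajectory, draw independent vertices $Z_t\sim J(Y_t,\cdot)$, and put
$$\lambda_t=\kappa(o,Z_t).$$
Both $\lambda_0$ and the increments of $\lambda_t$ are bounded.

The law of $Z_t$ is invariant under the stabilizer of the chosen chamber. This stabilizer has bounded index in the compact group $K=G_o$, which is transitive on each sphere about $o$. Hence
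$$\mathbb P(Z_t=z,\ \lambda_t=\lambda)\le C\,\mathbb P(\lambda_t=\lambda)A_\lambda(o,z).\tag{8}$$

Central limit theorems for isotropic walks on buildings are classical; see [P2]. We need the following quantitative form for our more general walks.

**Proposition 6.** There are a vector $v$ in the open dominant cone and a constant $\sigma>0$ such that, with $h=\psi(v)>0$ and for all $t\ge1$,
$$\mathbb P(\lambda_t=\lambda)\le Ct^{-r/2}e^{-c|\lambda-tv|^2/t},\tag{9}$$
$$\sup_a\Big|\mathbb P(\psi(\lambda_t)\le a)-\Phi\Big(\frac{a-ht}{\sigma\sqrt t}\Big)\Big|\le Ct^{-1/2}.\tag{10}$$

*Proof.* **Step 1: the retracted walk.** Consider the group of elements of $G$ that fix pointwise some subsector of the antidominant sector. Its orbits are the fibres of $\beta$. Each translation of $\mathcal A$ by $\Lambda$ is induced by an element of $G$ normalizing this group. So $\beta(Y_t)$ is a Markov chain with a $\Lambda$-invariant kernel. It inherits finite range, irreducibility and aperiodicity from $P$.

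Choose representatives for the finitely many $\Lambda$-orbits of states, and write the chain as $(\zeta_t,i_t)$ with $\zeta_t\in\Lambda$. Then $\zeta_t-\zeta_0$ is an additive functional of the finite irreducible aperiodic chain $(i_{t-1},\zeta_t-\zeta_{t-1},i_t)$. Let $v$ be its stationary mean increment. By the Poisson equation, $\zeta_t-\zeta_0-tv$ is a martingale with bounded increments plus a bounded term. Azuma's inequality gives
$$\mathbb P(|\zeta_t-\zeta_0-tv|\ge u)\le Ce^{-cu^2/t}.$$

Let $e_1,\dots,e_r$ be a basis of $\Lambda$. There is $m$ such that, for every $i$, the chain can move in exactly $m$ steps from $(0,i)$ to each of $(0,i),(e_1,i),\dots,(e_r,i)$. Consequently, for $\vartheta\in[-\pi,\pi]^r$, the matrix with entries
$$\mathbb E_{(0,i)}\big[e^{\sqrt{-1}\,\vartheta\cdot\zeta_m};\ i_m=j\big]$$
has absolute row sums at most $1-c|\vartheta|^2$. Fourier inversion gives $\mathbb P(\zeta_t=\mu)\le Ct^{-r/2}$ from any initial state.

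On the event $\{\zeta_t-\zeta_0=\mu\}$, one of the two halves of the trajectory deviates from its drift by at least $|\mu-tv|/2$. Sum over the finitely many values of $i_{\lfloor t/2\rfloor}$. Apply the tail bound to the deviating half and the point bound to the other half. This yields
$$\mathbb P(\zeta_t-\zeta_0=\mu)\le Ct^{-r/2}e^{-c|\mu-tv|^2/t}.\tag{11}$$

Let $\phi$ be a nonzero linear form. By (11) and (4), $\phi(\zeta_t)$ lies in any given unit interval with probability $O(t^{-1/2})$. So its asymptotic variance $\lim t^{-1}\mathrm{Var}\,\phi(\zeta_t)$ is positive.

For an additive functional of a finite irreducible aperiodic chain with positive asymptotic variance, the normal approximation holds with Kolmogorov error $O(t^{-1/2})$, from any initial state [B]. This applies to $\phi(\zeta_t-\zeta_0)$. We let $\sigma^2$ be the asymptotic variance for $\phi=\psi$.

**Step 2: transfer to $\lambda_t$.** Let $k\in K$ be Haar distributed and independent of everything else, and set $\beta_t=\beta(kZ_t)$. Given $k$, the process $kY_t$ is a copy of the walk started at bounded distance from $o$. Also, $\beta_t$ is at bounded distance from the lattice coordinate of $\beta(kY_t)$. So (11) and the normal approximations of Step 1 hold for $\beta_t$.

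On the other hand, given $\lambda_t=\lambda$, the law of $\beta_t$ is $\omega_\lambda$. Since $\omega_\lambda(\lambda)\ge c$, we get $\mathbb P(\lambda_t=\lambda)\le C\,\mathbb P(\beta_t=\lambda)$. This proves (9).

Since $\psi(\beta_t)\le\psi(\lambda_t)$, the bounds (1), (9) and (4) give
$$0\le\mathbb P(\psi(\beta_t)\le a)-\mathbb P(\psi(\lambda_t)\le a)\le C\sum_{j\ge0}e^{-j/3}\,\mathbb P\big(j<\psi(\lambda_t)-a\le j+1\big)\le Ct^{-1/2}.$$
This proves (10).

Finally, let $\alpha$ be a positive root. As $\lambda_t$ is dominant, $\alpha(\beta_t)\ge-C|\lambda_t-\beta_t|$. By (1), $\mathbb P(\alpha(\beta_t)<-\sqrt t)\to0$. The nondegenerate central limit theorem for $\alpha(\beta_t)$ then forces $\alpha(v)>0$. ∎

## 5. Spheres of equal size overlap little

In this section $\Gamma\le G$. For suitable constants $b,L_0\ge1$ and all $L\ge L_0$, the set
$$S=S_L=\{\lambda\in\Lambda^+:L-b\le\psi(\lambda)\le L\}$$
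satisfies $|S|\asymp|S+S|\asymp L^{r-1}$. This is a count of lattice points near a dilated $(r-1)$-simplex. Define
$$U=\frac1{|S|}\sum_{\lambda\in S}A_\lambda,\qquad B=|S|e^L,$$
and, for $x\in X_0$,
$$D_L(x)=\sum_{y\in X_0}U(x,y)\log_+\big(B\,U(x,y)\big).$$

On the building, every nonzero entry of $U$ is comparable to $1/B$. So $D_L(x)$ measures the mean logarithmic multiplicity with which the union of these spheres covers its image. In particular, $D_L(x)\le C$ if the covering map is injective on that union.

**Proposition 7.** Assume (R) and let $L=\sqrt R$. Then $n_0^{-1}\sum_{x\in X_0}D_L(x)\le C$.

*Proof.* Choose $x_0\in X_0$ uniformly, and let $y_0$ be its lift in a fixed set of representatives. Run the chain $y_0,y_1,\dots$ on $V_0$ with kernel $U$. Its projection $x_0,x_1,\dots$ is a stationary Markov chain.

Let $H$ denote Shannon entropy. The nonzero entries of $U$ on $X_0$ are at least $c/B$, so the mean of $D_L$ is at most $\log B-H(x_1\mid x_0)+C$. It therefore suffices to prove
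$$H(x_1\mid x_0)\ge L+\log|S|-C.\tag{12}$$

**Step 1: a midpoint has entropy at least $\log|S|-C$.** Given $(y_0,y_2)$, let $y_1'$ be a conditionally independent copy of $y_1$, and let $x_1'$ be its projection. By Jensen's inequality,
$$H(x_1\mid x_0,x_2)\ge H(x_1\mid y_0,y_2)\ge-\log\mathbb P(x_1=x_1').$$

Modulo $\Gamma$, the quadruple $(y_0,y_1,y_1',y_2)$ has law $F/n_0$, where
$$F=\frac{U(y_0,y_1)U(y_1,y_2)\,U(y_0,y_1')U(y_1',y_2)}{U^2(y_0,y_2)}$$
is $G$-invariant. Since $\Gamma$ acts freely, the pair $(y_1,y_1')$ modulo $\Gamma$ has law $n_0^{-1}\sum_{y_0,y_2}F$. By (B1), this depends only on $\kappa(y_1,y_1')$.

So, given $\kappa(y_1,y_1')=\nu$, the pair $(x_1,x_1')$ has law $A_\nu(\cdot,\cdot)/n_0$. By (6), the conditional probability that $x_1=x_1'$ is
$$n_0^{-1}\,\mathrm{tr}_{X_0}A_\nu\le n_0^{-1}+Ce^{-c|\nu|}.$$
Put $\lambda=\kappa(y_0,y_1)$ and $\lambda'=\kappa(y_0,y_1')$. By (B1), $|\lambda-\lambda'|\le|\kappa(y_1,y_1')|$. Hence
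$$\mathbb P(x_1=x_1')\le n_0^{-1}+C\,\mathbb Ee^{-c|\lambda-\lambda'|}.$$

Given $(y_0,y_2)$, the vectors $\lambda,\lambda'$ are independent, and their common law depends only on $\kappa(y_0,y_2)$. Since $e^{-c|\cdot|}$ is summable over $\Lambda$, (2) gives
$$\begin{aligned}\mathbb Ee^{-c|\lambda-\lambda'|}&\le C\sum_\mu\max_{\nu\in S}\mathbb P\big(\lambda=\nu,\ \kappa(y_0,y_2)=\mu\big)=\frac C{|S|^2}\sum_\mu\max_{\nu\in S}\sum_{\nu'\in S}\gamma^\mu_{\nu\nu'}\\&\le\frac C{|S|^2}\sum_\mu\sum_{\zeta\in S+S}e^{-c|\zeta-\mu|}\le C\frac{|S+S|}{|S|^2}\le\frac C{|S|}.\end{aligned}$$
As $|S|\le n_0$, we conclude that
$$H(x_1\mid x_0,x_2)\ge\log|S|-C.\tag{13}$$

**Step 2: the endpoint of a longer walk.** Let $m=\lceil\log R\rceil$, so that $mL\le\log n_0$. Theorem 2 gives
$$\|U^m(x,\cdot)\|_p\le n_0^{-1/3}+2(Ce^{-L/3})^m\le (C')^me^{-mL/3}.$$
By Jensen's inequality, every probability vector $f$ satisfies $H(f)\ge-3\log\|f\|_{3/2}$. Thus
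$$H(x_m\mid x_0)\ge m(L-C).\tag{14}$$

**Step 3: the chain rule.** By the Markov property and stationarity,
$$\begin{aligned}mH(x_1\mid x_0)&=H(x_m\mid x_0)+H(x_1,\dots,x_{m-1}\mid x_0,x_m)\\&\ge H(x_m\mid x_0)+\sum_{i=1}^{m-1}H\big(x_i\mid (x_j)_{0\le j\le m,\ j\ne i}\big)\\&=H(x_m\mid x_0)+(m-1)H(x_1\mid x_0,x_2).\end{aligned}$$
Insert (13) and (14), divide by $m$, and use $\log|S|\le Cm$. This proves (12). ∎

## 6. Proof of Theorem 1

Throughout this section, $R/(2h)\le t\le2R/h$. We use the notation of §4 for a lift $\tilde x$ of $x$, and bars denote projections to the quotient.

### The lower bound

**Proposition 8.** With $a=R-\frac r2\log R$,
$$d_x(t)\ge\Phi\Big(\frac{a-ht}{\sigma\sqrt t}\Big)-CR^{-1/2}.$$

*Proof.* On the event $\{\lambda_t=\lambda\}$, the cell $Y_t$ takes at most $CN_\lambda$ values. Since $\pi\le C/n$,
$$1-d_x(t)=\sum_{y\in X}\min\{P^t(x,y),\pi(y)\}\le\sum_\lambda\min\{\mathbb P(\lambda_t=\lambda),\,Ce^{\psi(\lambda)}/n\}.$$
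The terms with $\psi(\lambda)>a$ contribute at most $\mathbb P(\psi(\lambda_t)>a)$.

In the other terms, bound the minimum by the geometric mean. By (9) and $e^a/n=R^{-r/2}$, each such term is at most
$$CR^{-r/2}e^{-c|\lambda-tv|^2/R}\,e^{-(a-\psi(\lambda))/2}.$$
By (4), their sum is $O(R^{-1/2})$. Now apply (10). ∎

### The upper bound

**Proposition 9.** Assume $\Gamma\le G$ and (R). Let $L_0\le L\le\sqrt R$, $D=D_L(\bar o)$ and $a=R-\frac12\log R-\log|S_L|$. Then
$$d_x(t)\le\max\Big\{\frac\varepsilon2,\ \Phi\Big(\frac{a-ht}{\sigma\sqrt t}\Big)\Big\}+C(1+D)R^{-1/2}.$$

*Proof.* **Step 1: stop at level $a$.** Let $\tau=\min\{s:\psi(\lambda_s)>a\}$. Since the increments are bounded, $\tau\ge cR$ and $\psi(\lambda_\tau)\le a+C_0$ for a constant $C_0$. For $cR\le s\le t$, define
$$\Sigma_s=\{\lambda\in\Lambda^+:a<\psi(\lambda)\le a+C_0,\ |\lambda-sv|\le R^{2/3}\},$$
$$m_s(y)=\mathbb P(\tau=s,\ \lambda_s\in\Sigma_s,\ \bar Y_s=y).$$
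The Markov property gives $P^t(x,\cdot)\ge\sum_sm_sP^{t-s}$. The event $\{\tau>t\}$ implies $\psi(\lambda_t)\le a$, so (9) and (10) give
$$1-\sum_s\|m_s\|_1\le\Phi\Big(\frac{a-ht}{\sigma\sqrt t}\Big)+CR^{-1/2}.\tag{15}$$

**Step 2: factor through $U$.** For $z\in X_0$ and $y\in X$, let $E(z,y)=1$ if $z$ and $y$ have lifts in a common chamber, and $E(z,y)=0$ otherwise. The matrix $E$ has bounded row and column sums, so it is bounded on $\ell^1$ and on $\ell^p$. By (8),
$$m_s\le C\sum_{\lambda\in\Sigma_s}\mathbb P(\lambda_s=\lambda)\,\delta_{\bar o}A_\lambda E.$$

Let $\lambda\in\Sigma_s$ and $\nu\in S$. The vector $v$ lies in the open dominant cone, and $|\nu|\le C\sqrt R$. So $\mu=\lambda-\nu$ is dominant. Averaging (3) over $\nu$ gives
$$A_\lambda\le\frac C{|S|}\sum_{\nu\in S}A_\nu A_{\lambda-\nu}.$$
Each $\mu$ that occurs satisfies $a-L\le\psi(\mu)\le a-L+C$. Also, by (9), uniformly in $\nu\in S$,
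$$\mathbb P(\lambda_s=\mu+\nu)\le CR^{-r/2}e^{-c|\mu-sv|^2/R}.$$
By (4), the right side sums to $O(R^{-1/2})$ over these $\mu$.

Put $f=\delta_{\bar o}U$. We have shown that
$$m_s\le C_1R^{-1/2}fQ_sE,\tag{16}$$
where $Q_s$ is a convex combination of operators $A_\mu$ with $\psi(\mu)\ge a-L$.

**Step 3: truncate according to the time remaining.** Take $\eta$ from Lemma 5, and set
$$f_k=f\cdot\mathbf 1\{Bf\le e^{\eta k}\},\qquad m_s'=\min\{m_s,\ C_1R^{-1/2}f_{t-s}Q_sE\}.$$
By the definition of $D$, we have $\sum_{k\ge0}\|f-f_k\|_1\le1+D/\eta$. So (16) gives $\sum_s\|m_s-m'_s\|_1\le C(1+D)R^{-1/2}$. With (15), this yields
$$\delta:=1-\sum_s\|m_s'\|_1\le\Phi\Big(\frac{a-ht}{\sigma\sqrt t}\Big)+C(1+D)R^{-1/2}.\tag{17}$$

We have $\|f_k\|_p\le(e^{\eta k}/B)^{1/3}$ and $Be^{a-L}=nR^{-1/2}$. So (7) gives $\|f_kQ_s\|_p\le Ce^{\eta k/3}R^{1/6}n^{-1/3}$. Therefore
$$\|m_s'\|_p\le Ce^{\eta(t-s)/3}(Rn)^{-1/3}.$$
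Since $\pi\le C/n$, Hölder's inequality gives the same bound for the $\ell^p$ norm of $\|m_s'\|_1\pi$. Define the zero-sum function
$$\xi=\sum_s\big(m_s'-\|m_s'\|_1\pi\big)P^{t-s}.$$
Lemma 5 and a geometric series give $\|\xi\|_p\le C(Rn)^{-1/3}$. That is,
$$\sum_y|\xi(y)|^{3/2}\le C(Rn)^{-1/2}.\tag{18}$$

**Step 4: pass to total variation.** We have $P^t(x,\cdot)\ge(1-\delta)\pi+\xi$. Put $\delta'=\max\{\delta,\varepsilon/2\}$. Since $\xi$ has sum zero,
$$d_x(t)=\sum_y\big(\pi(y)-P^t(x,y)\big)_+\le\sum_y\big(\delta'\pi(y)-\xi(y)\big)_+=\delta'+\sum_y\big(\xi(y)-\delta'\pi(y)\big)_+.$$
Pointwise, $(\xi-\delta'\pi)_+\le|\xi|^{3/2}(\delta'\pi)^{-1/2}$. By (18) and $\pi\ge c/n$, the last sum is $O(R^{-1/2})$. Together with (17), this proves the proposition. ∎

### Conclusion

Suppose that $a=R+O(\log R)$ and
$$t=a/h+\sigma z_\varepsilon h^{-3/2}\sqrt R+j,\qquad|j|\le R^{1/4}.$$
Then $\sqrt t=\sqrt{R/h}\,(1+O(R^{-1/2}))$, and Taylor's formula gives
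$$\Phi\Big(\frac{a-ht}{\sigma\sqrt t}\Big)=\varepsilon-\frac{h^{3/2}\Phi'(z_\varepsilon)}{\sigma}\,\frac j{\sqrt R}+O(R^{-1/2}).\tag{19}$$
The function $d_x$ is nonincreasing. So Proposition 8 and (19), with $j$ bounded and sufficiently negative, give $t_{\rm mix}(x,\varepsilon)\ge T_r-C$ for every $x$.

For the upper bounds we may replace $\Gamma$ by $\Gamma^+$. This passes to a cover of bounded degree, so $T_k$ changes by $O(1)$. Projection back to $X$ cannot increase total variation, and all its fibres have the same size.

Take $j$ to be a large multiple of $1+D_L(\bar o)$. Proposition 9 and (19) give
$$t_{\rm mix}(x,\varepsilon)\le T_1-\frac{r-1}h\log L+C\big(1+D_L(\bar o)\big),\tag{20}$$
provided that $D_L(\bar o)\le\log R$.

For $L=L_0$ we have $D_L\le\log B\le C$. This proves the upper bound in (a). That bound in turn implies (20) when $D_L(\bar o)>\log R$. So (20) holds for every $x$ and every $L\in[L_0,\sqrt R]$.

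For (b), take $L=\sqrt R$. The map $x\mapsto\bar o$ has bounded fibres, so by Proposition 7 the mean of $D_L(\bar o)$ over $x\in X$ is bounded. Combine (20) with the lower bound.

For (c), take $L=c\sqrt R$ with $c$ small. Then the covering map is injective on the support of $U(o,\cdot)$. So $D_L(\bar o)\le C$, and (20) gives the claim. ∎

## 7. Applications and sharpness

*Proof of Corollary 3.*

**(i)** For $d\ge3$ the building contains triangles, so SRW is aperiodic. The neighbours of a vertex correspond to the proper nonzero subspaces of $\mathbb F_q^d$. Those with retracted displacement $g$ form a Schubert cell, of size $q^{\#\{i<j\,:\,g_i>g_j\}}$. So the retracted walk has independent increments with the stated law. Finally, $\psi(g)=\log q\sum_i(d+1-2i)g_i$.

**(ii)** Take $\mathcal B$ to be the $(q+1)$-regular tree and $V=V_0$. Let $P$ be two steps of SRW, and let $\Gamma$ be the type-preserving subgroup of the fundamental group of the graph. Since the graph is not bipartite, $X_0$ is its whole vertex set. Each $A_\lambda$ is a polynomial in the adjacency matrix, so (R) holds.

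Theorem 1(a), with $r=1$, now applies at even times, and monotonicity handles odd times. One step of SRW changes $\psi\circ\beta$ by $+\log q$ with probability $q/(q+1)$, and by $-\log q$ otherwise. So the constants per step are
$$h_1=\frac{q-1}{q+1}\log q,\qquad\sigma_1=\frac{2\sqrt q}{q+1}\log q.$$
Substitution gives the formula.

**(iii)** The lower bound follows by counting paths. For the upper bound, let $t_0$ be the least even integer with $q^{t_0}\ge n$. After $t_0$ non-backtracking steps, the law of the head of the directed edge is at most $(q+1)/q$ times a sphere average of radius $t_0$. By (7), the law of the edge therefore has $\ell^p$ norm $O(n^{-1/3})$.

By the block decomposition in [LP] (see also [CP, §2.2]), the $k$-step non-backtracking kernel has norm at most $C(k+1)q^{-k/2}$ on $\ell^2_0$. By interpolation, its norm on $\ell^p_0$ is at most $Ce^{-ck}$. Hölder's inequality now bounds the total variation distance at time $t_0+k$ by $Ce^{-ck}$. ∎

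**Example: both bounds in Theorem 1(a) occur.** We use a left–right Cayley construction, in the spirit of [DELLM].

Let $F$ be a free group of fixed rank. Let $\varphi:F\to\Delta$ be a finite quotient whose Cayley graph is a non-bipartite Ramanujan graph; for rank $3$, infinitely many are given in [LPS]. Let $\mathcal T$ be the Cayley tree of $F$, and let $F^+$ be the subgroup of words of even length. Put
$$\mathcal B=\mathcal T\times\mathcal T,\qquad V=V_0=F^+\times F^+,$$
$$\Gamma=\{(g,g')\in F^+\times F^+:\varphi(g)=\varphi(g')\}.$$
Let $P$ make two SRW steps in each factor. Then $r=2$, $h=4h_1$ and $\sigma=2\sigma_1$.

The map $(g,g')\mapsto\varphi(g)^{-1}\varphi(g')$ identifies $X$ with $\Delta$. Each $A_\lambda$ becomes the product of a left and a right sphere average on $\Delta$, so (R) holds.

Started from the identity, the chain at time $t$ has the law of SRW on the Cayley graph at time $4t$. By Corollary 3(ii), its mixing time from the identity is $T_1+O(1)$. By Theorem 1(b), its mixing time from at least half of the starting points is $T_2+O(1)$.

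So the conclusion of (b) cannot be extended to all starting points in general. I do not determine the worst-case coefficient of $\log\log n$ for non-transitive quotients of irreducible higher-rank buildings with small injectivity radius. For those, Theorem 1(a) gives the worst-case mixing time up to $O(\log\log n)$.

## References

[A] D. J. Altschuler, *Long-range expanders: construction and cutoff*, arXiv:2609.14945.

[AB] P. Abramenko and K. S. Brown, *Buildings: Theory and Applications*, Springer, 2008.

[AGV] M. Abért, Y. Glasner and B. Virág, *The measurable Kesten theorem*, Ann. Probab. 44 (2016).

[B] E. Bolthausen, *The Berry–Esseen theorem for functionals of discrete Markov chains*, Z. Wahrsch. Verw. Gebiete 54 (1980).

[BL] C. Bordenave and H. Lacoin, *Cutoff at the entropic time for random walks on covered expander graphs*, arXiv:1812.06769.

[CP] M. Chapman and O. Parzanchevski, *Cutoff on Ramanujan complexes and classical groups*, arXiv:1901.09383.

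[DELLM] I. Dinur, S. Evra, R. Livne, A. Lubotzky and S. Mozes, *Locally testable codes with constant rate, distance, and locality*, STOC 2022.

[DEP] R. Dalal, S. Evra and O. Parzanchevski, *Optimal expansion in unitary groups I: Golden adelic groups and cutoff*, arXiv:2509.09047.

[GK] K. Golubev and A. Kamber, *Cutoff on graphs and the Sarnak–Xue density of eigenvalues*, arXiv:1905.11165.

[LLP] E. Lubetzky, A. Lubotzky and O. Parzanchevski, *Random walks on Ramanujan complexes and digraphs*, J. Eur. Math. Soc. 22 (2020).

[LP] E. Lubetzky and Y. Peres, *Cutoff on all Ramanujan graphs*, Geom. Funct. Anal. 26 (2016).

[LPS] A. Lubotzky, R. Phillips and P. Sarnak, *Ramanujan graphs*, Combinatorica 8 (1988).

[M] I. G. Macdonald, *Spherical Functions on a Group of $p$-adic Type*, Ramanujan Institute, Madras, 1971.

[N] T. Nelken, *Geometric branching operators on the Bruhat–Tits building associated to the symplectic group*, arXiv:2310.08546.

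[NS] E. Nestoridi and P. Sarnak, *Bounded cutoff window for the non-backtracking random walk on Ramanujan graphs*, arXiv:2103.15176.

[O] N. Ozawa, *An entropic proof of cutoff on Ramanujan graphs*, Electron. Commun. Probab. 25 (2020).

[P1] J. Parkinson, *Spherical harmonic analysis on affine buildings*, Math. Z. 253 (2006); arXiv:math/0604058.

[P2] J. Parkinson, *Isotropic random walks on affine buildings*, Ann. Inst. Fourier 57 (2007).
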